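\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\girth}{\mathrm{girth}}
\newcommand{\Cay}{\mathrm{Cay}}

\title{A short proof of hyperfiniteness for boundary actions of graphical small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karpinski, Osajda and Oyakawa proved that a graphical $C'(1/10)$ group whose defining graph is extremely fine and has finite components acts hyperfinitely on the Gromov boundary of its coned-off Cayley graph. We give a short proof, which codes boundary points by sequences of finite subsets of the group. It needs only the $C'(1/8)$ condition and does not use extreme fineness, so it also answers a question of those authors.
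\end{abstract}

\section{Introduction}

Many classification problems have no solution by Borel complete invariants, and descriptive set theory ranks them by comparing the underlying equivalence relations. Among Borel equivalence relations with countable classes, the lowest level beyond complete classifiability consists of the hyperfinite ones, which are the increasing unions of Borel equivalence relations with finite classes. Actions of groups on boundaries of hyperbolic spaces are a natural source of examples.

The starting point is the theorem of Dougherty, Jackson and Kechris \cite{DJK} that tail equivalence is hyperfinite, which settles the case of free groups. Huang, Sabok and Shinko \cite{HSS} treated cubulated hyperbolic groups, and Marquis and Sabok \cite{MS} all hyperbolic groups. Naryshkin and Vaccaro \cite{NV} later found a short proof of the latter result. There are analogous theorems for mapping class groups \cite{PS}, relatively hyperbolic groups \cite{Kar}, suitable actions of acylindrically hyperbolic groups \cite{Oya}, and certain actions on trees \cite{KEOSS} and on graphs with tree decompositions \cite{KM}.

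Graphical small cancellation produces groups whose Cayley graphs contain prescribed subgraphs, for instance expanders \cite{Osa}. Gruber and Sisto \cite{GS} showed that coning off these subgraphs gives a hyperbolic graph $Y$. Karpinski, Osajda and Oyakawa \cite{KOO} proved that the action on $\partial Y$ is hyperfinite for countable $C'(1/10)$ presentations with finite components, provided that the defining graph is \emph{extremely fine}: the number of simple closed paths through an edge is uniformly bounded. They asked whether this proviso can be dropped \cite[Question 2]{KOO}. We prove the following.

\begin{mainthm}
Let $S$ be a countable set, and let $\Gamma$ be an $S$-labeled graph that satisfies the graphical $C'(1/8)$ condition and has countably many components, each of them finite. Let $G$ be the group defined by $\Gamma$, and let $Y$ be its coned-off Cayley graph. Then the orbit equivalence relation of $G\curvearrowright\partial Y$ is hyperfinite.
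\end{mainthm}

Since $C'(1/10)$ implies $C'(1/8)$, this contains the main theorem of \cite{KOO} and answers that question affirmatively.

The proof in \cite{KOO}, the only earlier one that we know, follows \cite{NV,Oya} in coding a boundary point by the label of a lexicographically least geodesic ray in $\Cay(G,S)$. Least rays with the same limit need not merge, and extreme fineness is used to bound the number of those that do not. Our observation is that no such bound is needed. If two least rays with the same limit do not merge, then both are eventually covered by one and the same chain of relators, and this chain can be read off from either ray alone. We therefore code a ray by its chain of relators if it has one, and by its vertices otherwise. Up to tail equivalence, the code depends only on the limit point.

This removes the count of entry points into relators and the finite index theorem \cite[Proposition 1.3(vii)]{JKL}. As any least ray will do, we also need neither the compactness of geodesic ray bundles nor their Borel dependence on the boundary point. Finally, we can afford a bounded number of exceptional faces in a diagram, so one application of Euler's formula replaces Strebel's classification of bigons and triangles. No result of \cite{KOO} is used, and the small cancellation facts that we quote (Theorem \ref{thm:GS}) are all inputs to the proof in \cite{KOO} as well.

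Several ideas come from earlier work. Least geodesics were brought to this subject in \cite{NV}. Representing points of $\partial Y$ by geodesic rays in $\Cay(G,S)$, and comparing two rays through the relators that have large overlap with them, is the approach of \cite[Section 3.1]{KOO}. Our Lemmas \ref{lem:long}, \ref{lem:six} and \ref{lem:exist} are variants of statements there. For classical presentations, relators with large overlap with a geodesic were used in \cite{AD,OyaBi}. The Euler count is Strebel's curvature formula \cite{Str} (see \cite[Lemma 2.14]{GS}), and Lemma \ref{lem:tail} adapts the proof of \cite[Theorem A]{KEOSS}.

The constant $1/8$ enters in Lemmas \ref{lem:long} and \ref{lem:six}, and our argument leaves the following open.

\begin{ques}
Does the Main Theorem hold under the graphical $C'(1/6)$ condition?
\end{ques}

\section{Preliminaries}

\subsection{Hyperbolic graphs and their boundaries}

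We recall the definitions from \cite[Chapter III.H]{BH}. Let $Y$ be a connected graph with a base vertex $1$. For vertices $x,y$, put $\|x\|=d_Y(1,x)$ and define the \textbf{Gromov product} by $(x,y)=\frac12(\|x\|+\|y\|-d_Y(x,y))$. The graph is \textbf{hyperbolic} if, for some $\delta\ge0$ and all vertices $x,y,z$,
\begin{equation}\label{eq:hyp}
(x,z)\ge\min\{(x,y),(y,z)\}-\delta .
\end{equation}
Its \textbf{Gromov boundary} $\partial Y$ then consists of the sequences of vertices $(x_n)$ with $(x_m,x_n)\to\infty$, where $(x_n)$ and $(y_n)$ are identified if $(x_m,y_n)\to\infty$. Such a sequence \textbf{converges} to the point it represents, and so does any sequence at bounded distance from it. The sets $\{\eta:(\xi,\eta)\ge R\}$ form a neighborhood basis at $\xi$, where $(\xi,\eta)$ is the supremum of $\liminf_{m,n}(x_m,y_n)$ over sequences representing $\xi$ and $\eta$. If $Y$ has countably many vertices, then $\partial Y$ is Polish \cite[Lemma 4.1]{Oya}.

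\subsection{Descriptive set theory}

An equivalence relation on a standard Borel space is \textbf{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. This property clearly passes to pullbacks under Borel injections.

We use two classical theorems. By Suslin's theorem \cite[14.11]{Kec}, a set that is both analytic and coanalytic is Borel. By the Lusin--Novikov theorem \cite[18.10]{Kec}, a Borel subset of a product of standard Borel spaces whose vertical sections are all countable and nonempty contains the graph of a Borel map. Our source of hyperfiniteness is the following.

\begin{prop}[{\cite[Corollary 8.2]{DJK}}]\label{prop:DJK}
Let $U$ be a countable-to-one Borel map from a standard Borel space to itself. Then the relation $\{(w,w'):U^mw=U^nw'\text{ for some }m,n\in\N\}$ is hyperfinite.
\end{prop}

Let $G$ be a countable group, and let $\Omega$ be the countable discrete set of its nonempty finite subsets. The group acts on $\Omega^\N$ by left translation of all terms, and this action commutes with the shift $\sigma(w_0,w_1,\dots)=(w_1,w_2,\dots)$. Two sequences are \textbf{tail equivalent}, written $w\mathrel{E_t}w'$, if $\sigma^mw=\sigma^nw'$ for some $m,n$. The relation $E_t$ is Borel and has countable classes.

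\begin{lem}\label{lem:tail}
The relation $F=\{(w,w'):gw\mathrel{E_t}w'\text{ for some }g\in G\}$ on $\Omega^\N$ is hyperfinite.
\end{lem}

\begin{proof}
Fix a Borel linear order on $\Omega^\N$, and let $\rho(w)$ be the least element of the finite set $\{g^{-1}w:g\in w_0\}$. This set depends only on the $G$-orbit of $w$, so $\rho$ is a Borel map selecting one point from each orbit. The map $U=\rho\sigma$ is Borel and countable-to-one, and $U^n=\rho\sigma^n$ for $n\ge1$. Hence $F$ is the relation that Proposition \ref{prop:DJK} associates with $U$.
\end{proof}

\subsection{Graphical small cancellation theory}

Our conventions agree with those of \cite{KOO}. Graphs may have loops and multiple edges. Paths are edge paths without backtracking, and $|p|$ is the length of $p$. In an \textbf{$S$-labeled graph} $\Gamma$, each oriented edge carries a letter of $S\sqcup S^{-1}$, and reversing the edge inverts the letter. The group defined by $\Gamma$ is
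\[
G=\langle\, S\mid\text{labels of simple closed paths in }\Gamma\,\rangle .
\]

\begin{defn}
A path in $\Gamma$ is a \textbf{piece} if its label is also read on a path that is not its image under any label-preserving automorphism of $\Gamma$. The \textbf{graphical $C'(\lambda)$ condition} requires that distinct edges leaving a vertex have distinct labels, and that each piece in a component $\Gamma_n$ be shorter than $\lambda\,\girth(\Gamma_n)$. Here the girth is the least length of a simple closed path, and is infinite for a tree.
\end{defn}

Let $X=\Cay(G,S)$, with edge set $G\times S$. A \textbf{relator} is the image of a component of $\Gamma$ under a label-preserving map to $X$. The \textbf{coned-off Cayley graph} is $Y=\Cay(G,S\cup W)$, where $W$ is the set of elements represented by labels of paths in $\Gamma$. Thus distinct vertices are adjacent in $Y$ exactly when they are adjacent in $X$ or lie in a common relator.

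The $C'(\lambda)$ condition implies the $Gr'(\lambda)$ condition of Gruber and Sisto, so the following results of theirs apply.

\begin{thm}[\cite{GS}]\label{thm:GS}
Suppose that $\Gamma$ satisfies the graphical $C'(\lambda)$ condition with $\lambda\le1/6$.
\begin{itemize}
\item[(a)] \textup{(Lemma 2.15)} Each label-preserving map from a component of $\Gamma$ to $X$ is an isometric embedding with convex image.
\item[(b)] \textup{(Lemma 2.4 and the paragraph after it)} Each closed path in $X$ bounds a van Kampen diagram whose faces are labeled by simple closed paths of $\Gamma$, and in which every arc that a face $\Pi$ shares with another face is shorter than $\lambda|\partial\Pi|$.
\item[(c)] \textup{(Theorem 3.1)} The graph $Y$ is hyperbolic.
\item[(d)] \textup{(Proposition 3.6)} Each geodesic in $X$ between distinct vertices $x,y$ is a concatenation of $d_Y(x,y)$ subpaths, each of which lies in a relator or is a single edge lying in no relator.
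\end{itemize}
\end{thm}

From now on, \emph{geodesics are taken in $X$, while $\|\cdot\|$, Gromov products and convergence refer to $Y$}. We write $p(k)$ for the $k$th vertex of a geodesic $p$, and $p_{[u,v]}$ for its subpath from $u$ to $v$.

By (a), a geodesic $p$ that meets a relator $\Theta$ does so in a subpath $p\cap\Theta$. A path lying in two distinct relators $\Theta,\Theta'$ is shorter than $\lambda\,\girth(\Theta)$. Indeed, its two lifts to $\Gamma$ are pieces, since an automorphism carrying one to the other would force $\Theta=\Theta'$.

By (d), a vertex $v$ on a geodesic from $x$ to $y$ satisfies $d_Y(x,v)+d_Y(v,y)\le d_Y(x,y)+1$. It follows that $\|\cdot\|$ is nondecreasing along geodesics from $1$, and that
\begin{align}
\|v\|&\ge(x,y)-\tfrac12 &&\text{if $v$ lies on a geodesic from $x$ to $y$,}\label{eq:far}\\
(v,y)&\ge\|v\|-\tfrac12 &&\text{if $v$ lies on a geodesic from $1$ to $y$.}\label{eq:prod}
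\end{align}
By \eqref{eq:prod}, every geodesic ray $p$ from $1$ with $\|p(k)\|\to\infty$ converges to a point of $\partial Y$.

\section{Hyperfiniteness of the boundary action}

Throughout this section, $S$, $\Gamma$ and $G$ are as in the Main Theorem. In particular, $G$ is countable, and the relators are finite and countable in number.

\subsection{Geodesic representatives of boundary points and their codes}

\begin{defn}
Let $p$ be a geodesic segment or ray. A relator $\Theta$ is \textbf{long} for $p$ if $|p\cap\Theta|\ge\frac14\girth(\Theta)$.
\end{defn}

If $\Theta$ is long for $p$, then the $C'(1/8)$ condition shows that
\begin{equation}\label{eq:two}
\text{the edges of $p\cap\Theta$ cannot be covered by at most two relators other than $\Theta$.}\tag{$*$}
\end{equation}
In particular, none of the subpaths $p\cap\Theta$ with $\Theta$ long contains another. So they have distinct first vertices, and their last vertices are distinct and come in the same order. We list the long relators in this order as $\Theta_0,\Theta_1,\dots$. The list is finite if $p$ is a segment.

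\begin{lem}\label{lem:long}
If $|i-j|\ge2$, then $\Theta_i\cap\Theta_j=\emptyset$. Each $\Theta_i$ contains an edge of $p$ that lies in no other $\Theta_j$.
\end{lem}

\begin{proof}
Suppose that $\Theta_i$ meets $\Theta_j$, where $j\ge i+2$. Let $u$ be the subpath of $p$ from the first vertex of $p\cap\Theta_i$ to the last vertex of $p\cap\Theta_j$. Its endpoints are at distance at most $2$ in $Y$. By Theorem \ref{thm:GS}(d), those edges of $u$ that lie in relators are covered by at most two relators. By \eqref{eq:two}, these include all three of $\Theta_i,\Theta_{i+1},\Theta_j$, which is absurd. The second assertion now follows from \eqref{eq:two}, since the only other long relators that can meet $\Theta_i$ are $\Theta_{i-1}$ and $\Theta_{i+1}$.
\end{proof}

Given two geodesics $p$ and $q$, call an edge \textbf{matched} if it lies in a relator that is long for both. The next lemma is our only use of diagrams.

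\begin{lem}\label{lem:six}
Let $p$ and $q$ be geodesics from $1$ to $x$ and $y$ respectively, and let $o$ be their last common vertex. Put $B=\{v\in G:\|v\|\le(x,y)-2\}$. Then the unmatched edges of $p_{[o,x]}$ with both endpoints in $B$ are covered by at most six relators.
\end{lem}

\begin{proof}
We may assume that $o\in B$, since otherwise there are no such edges. Take a geodesic from $x$ to $y$, and let $s$ be a shortest subpath of it running from a vertex $x'\in p$ to a vertex $y'\in q$. By \eqref{eq:far}, $s$ misses $B$, and no relator meets both $s$ and $B$. So $x'$ and $y'$ come after all vertices of $B$ on $p$ and $q$ respectively, and $p_{[o,x']}$, $s$ and $q_{[o,y']}$ are the sides of a simple triangle.

Let $D$ be a diagram for this triangle as in Theorem \ref{thm:GS}(b). It is a disk, and by Theorem \ref{thm:GS}(a) the boundary of each face embeds in a relator. There are at least two faces, because no relator contains both $o$ and $s$.

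The vertices of degree at least $3$ cut the $1$-skeleton of $D$ into arcs. Let $n_0,n_1,n_2$ be the numbers of these vertices, of arcs and of faces. For a face $\Pi$, let $e=e(\Pi)$ count its exterior arcs (those in $\partial D$), let $i=i(\Pi)$ count its interior arcs, and put $\kappa(\Pi)=6-2e-i$. Exterior arcs of a face are never consecutive, so $i\ge e$. From $n_0-n_1+n_2=1$ and $3n_0\le2n_1$ we get
\begin{equation}\label{eq:euler}
\sum_\Pi\kappa(\Pi)=6n_2-2n_1\ge6 .
\end{equation}

At most three faces have an exterior arc with a corner of the triangle in its interior, and each of these has $\kappa\le3$. For any other face $\Pi$, the exterior arcs are geodesic and so have length at most $|\partial\Pi|/2$, while the interior arcs are shorter than $|\partial\Pi|/8$. Thus $e=0$ forces $i\ge9$, and $e=1$ forces $i\ge5$. Together with $i\ge e$, this gives $\kappa(\Pi)\le-1$ unless $e=i=2$, in which case $\kappa(\Pi)=0$. By \eqref{eq:euler}, at most three of these other faces have $\kappa\le-1$. Hence, with at most six exceptions, every face has $e=i=2$ and has each exterior arc contained in a side.

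Let $\Pi$ be a nonexceptional face, with exterior arcs $\alpha$ and $\beta$. Each of them is longer than $(1-\frac12-\frac28)|\partial\Pi|=|\partial\Pi|/4$. They lie on different sides. Indeed, if $\alpha$ preceded $\beta$ on one side, then the interior arc joining the first vertex of $\alpha$ to an endpoint of $\beta$ would be shorter than $\alpha$, although that side is geodesic.

Now suppose that $\Pi$ contains an edge of $p$ with endpoints in $B$. Then its relator misses $s$, so one of $\alpha,\beta$ lies on $p$ and the other on $q$. This relator has girth at most $|\partial\Pi|$, so it is long for both. The unmatched edges in the statement therefore all lie on exceptional faces.
\end{proof}

Fix a well-order on $S\sqcup S^{-1}$. Among the geodesics from one given vertex to another, exactly one has lexicographically least label, and we call it \textbf{least}. Subpaths and $G$-translates of least geodesics are least. A \textbf{least ray} is a ray, starting at any vertex, all of whose finite subpaths are least geodesics.

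\begin{lem}\label{lem:exist}
Every $\xi\in\partial Y$ is the limit of a least ray from $1$.
\end{lem}

\begin{proof}
Let $(x_n)$ converge to $\xi$, and let $p_n$ be the least geodesic from $1$ to $x_n$. We claim that, for each $R\in\N$, the union $\bigcup_np_n$ has only finitely many vertices $v$ with $\|v\|\le R$.

Choose $m$ such that $(x_n,x_m)\ge R+9$ for all $n\ge m$. Let $H$ be the finite graph formed by $p_m$ and its long relators. For $n\ge m$, we find a vertex $w\in p_n\cap H$ with $\|w\|>R$ as follows. If the last common vertex $o$ of $p_n$ and $p_m$ has $\|o\|>R$, take $w=o$. Otherwise, consider the seven edges of $p_n$ along which $\|\cdot\|$ steps up to $R+1,\dots,R+7$. They come after $o$, and no relator contains two of them. By Lemma \ref{lem:six}, one of them is matched and so lies in $H$. Take $w$ to be its terminal vertex.

All vertices $v\in p_n$ with $\|v\|\le R$ precede $w$, and so lie on the least geodesic from $1$ to $w$. As $H$ is finite, the claim follows.

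The vertex $p_n(k)$ satisfies $\|p_n(k)\|\le k$ and determines the first $k$ edges of $p_n$. By the claim and a diagonal argument, there is a ray $p$ each of whose initial segments begins infinitely many $p_n$. It is a least ray, and $\|p(k)\|\to\infty$ by the claim. Given $j$ and $k$, choose $n\ge j$ with $p(k)\in p_n$. Then \eqref{eq:hyp} and \eqref{eq:prod} give
\[
(p(k),x_j)\ge\min\{\|p(k)\|-\tfrac12,\ (x_n,x_j)\}-\delta .
\]
The right side tends to infinity as $j,k\to\infty$, so $p$ converges to $\xi$.
\end{proof}

\begin{defn}
A geodesic ray $p$ is \textbf{covered} if all but finitely many of its edges lie in relators that are long for $p$. The \textbf{code} $c(p)\in\Omega^\N$ is
\[
c(p)=\begin{cases}
(V(\Theta_0),V(\Theta_1),\dots)&\text{if $p$ is covered,}\\
(\{p(0)\},\{p(1)\},\dots)&\text{otherwise,}
\end{cases}
\]
where $V(\Theta_i)$ is the vertex set of the $i$th long relator of $p$.
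\end{defn}

As relators are finite, a covered ray has infinitely many long relators, so the code is well defined. Clearly $c(gp)=gc(p)$ for $g\in G$. Passing to a subray only deletes finitely many terms from the list of long relators. It therefore changes neither whether the ray is covered nor the tail class of its code.

\begin{prop}\label{prop:code}
Let $p$ and $q$ be least rays converging to points $\xi$ and $\eta$ of $\partial Y$. Then $c(p)\mathrel{E_t}c(q)$ if and only if $\xi=\eta$.
\end{prop}

\begin{proof}
The $n$th term of $c(p)$ has diameter at most $1$ in $Y$ and contains a vertex $p(k)$ with $k\ge n$. So any sequence obtained by picking a point from each term converges to $\xi$. The same holds for $q$ and $\eta$, which proves the ``only if'' direction.

Suppose that $\xi=\eta$. Two least geodesics from $u$ to $v$ coincide. Hence, if $p$ and $q$ have infinitely many common vertices, they have a common subray and we are done. Assume that they have only finitely many.

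We will not use again that the rays are least, and we may now assume that both start at $1$. Indeed, the integers $d_X(1,p(k))-k$ are nonincreasing and bounded below, so they are constant from some $k_0$ on. A geodesic from $1$ to $p(k_0)$ followed by the rest of $p$ is then a geodesic ray sharing a subray with $p$. The same applies to $q$. The new rays still have finitely many common vertices. Let $o$ be the last one.

Only finitely many edges of $p$ are unmatched. Otherwise, since $\|p(k)\|\to\infty$, we could pick seven unmatched edges after $o$, no two in a common relator. As $(p(n),q(n))\to\infty$, this would contradict Lemma \ref{lem:six} for $p_{[1,p(n)]}$ and $q_{[1,q(n)]}$ with $n$ large. In particular $p$ is covered, and by symmetry so is $q$.

Let $(\Theta_i)$ and $(\Theta'_j)$ be the lists of long relators of $p$ and $q$, and let $i$ be large. By Lemma \ref{lem:long}, some edge of $p$ lies in $\Theta_i$ and in no other relator long for $p$. This edge is matched, so $\Theta_i=\Theta'_{f(i)}$ for some $f(i)\in\N$.

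It remains to compare the orders of the two lists. The edge of $p$ just after $p\cap\Theta_i$ lies in some $\Theta_j$ with $j>i$, and $j=i+1$ by Lemma \ref{lem:long}. So $\Theta_i$ meets $\Theta_{i+1}$, and Lemma \ref{lem:long} for $q$ gives $|f(i+1)-f(i)|=1$. Being injective, $f$ cannot change direction, and it cannot decrease forever. Thus $f(i+1)=f(i)+1$ for all large $i$, and $c(p)\mathrel{E_t}c(q)$.
\end{proof}

\subsection{Proof of the Main Theorem}

We have attached a tail class of codes to each boundary point. It remains to choose an element of this class in a Borel way.

\begin{proof}[Proof of the Main Theorem]
Let $Z$ be the set of least rays $p$ from $1$ with $\|p(k)\|\to\infty$. Identifying rays with their labels makes $Z$ a Borel subset of $(S\sqcup S^{-1})^\N$. Let $\pi\colon Z\to\partial Y$ send a ray to its limit. This map is onto by Lemma \ref{lem:exist}. It is continuous, because \eqref{eq:hyp} and \eqref{eq:prod} give $(\pi(p),\pi(q))\ge\|p(k)\|-\frac12-\delta$ whenever $p(k)=q(k)$. The map $c\colon Z\to\Omega^\N$ is Borel, because there are countably many relators and each condition ``the $k$th edge of $p$ lies in $\Theta$'' is clopen.

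By Proposition \ref{prop:code} and the surjectivity of $\pi$, the following two descriptions define the same subset of $\partial Y\times\Omega^\N$:
\begin{align*}
A&=\{(\xi,w): c(p)\mathrel{E_t}w\text{ for some }p\in Z\text{ with }\pi(p)=\xi\}\\
 &=\{(\xi,w): c(p)\mathrel{E_t}w\text{ for every }p\in Z\text{ with }\pi(p)=\xi\}.
\end{align*}
The first shows that $A$ is analytic and the second that it is coanalytic, so $A$ is Borel. Each section $A_\xi$ is a single $E_t$-class, hence countable and nonempty. By the Lusin--Novikov theorem, $A$ contains the graph of a Borel map $\Phi\colon\partial Y\to\Omega^\N$.

Let $g\in G$, and let $p,q\in Z$ have limits $\xi,\eta$. Then $gp$ is a least ray converging to $g\xi$, and its code $gc(p)$ is tail equivalent to $g\Phi(\xi)$. Proposition \ref{prop:code}, applied to $gp$ and $q$, gives
\[
g\xi=\eta\iff g\Phi(\xi)\mathrel{E_t}\Phi(\eta).
\]
Taking $g=1$ shows that $\Phi$ is injective. Letting $g$ vary shows that the orbit equivalence relation on $\partial Y$ is the pullback under $\Phi$ of the relation $F$ of Lemma \ref{lem:tail}. It is therefore hyperfinite.
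\end{proof}

\end{document}
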